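\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\mot}{mot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Co}{Co}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fdr}{\mathfrak{dr}}
\newcommand{\dR}{\mathrm{dR}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
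\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[One-loop motives with massless and degenerate kinematics]{Motivic Galois theory for one-loop Feynman integrals with massless and degenerate kinematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mounoud computed the weight-graded pieces and the coaction of one-loop Feynman motives for non-zero masses and generic momenta. We extend these motives to arbitrary kinematics, without a regulator, so that their de Rham realisation is spanned by the convergent integrands. They are always of mixed Artin--Tate type. Each weight-graded piece is the homology of an explicit three-term complex of maximally cut quotient graphs. This formula holds for all Euclidean kinematics, for all complex kinematics without collinear massless edges, and generically for every pattern of massless and on-shell conditions. It cannot hold at every point. We also prove a graphical coaction formula for convergent integrals whose quotient graphs are infrared divergent.
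\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\Gamma$ be the one-loop graph with edges $E=\{1,\dots,n\}$, masses $m_i$ and external momenta $p_i$. In even dimension $d$, its Feynman integrals are
\begin{equation}\label{eq:momentum}
\frac1{\pi^{d/2}}\int_{\RR^d}\frac{\mathrm d^d\ell}{D_1^{\nu_1}\cdots D_n^{\nu_n}},\qquad D_i=(\ell+x_i)^2+m_i^2,\quad x_i=p_1+\dots+p_i,
\end{equation}
with $\nu_i\in\mathbb Z$. Mounoud \cite{Mou} showed that they are periods of a motive whose weight-graded pieces, and whose coaction, are described by pinching and cutting edges. His kinematics are generic: no mass and no Gram or Cayley determinant may vanish.

This excludes many integrals of interest, and the answer changes for them. For instance, the triangle with three massless edges and off-shell legs converges for $d=4$, but the two-dimensional bubbles which ought to appear in its coaction diverge. Only their differences have a meaning. Whether a graphical formula without regularisation exists in such cases is left open in \cite[\S1.3.1]{Mou}. In other cases the quotient graphs converge, but their integrals become linearly dependent. We show that a single differential accounts for both effects.

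\subsection{Motivic framework}
We fix a field $k\subset\CC$ containing the kinematic invariants and use Nori motives over $k$ \cite{HM}. Over a base we use their derived categories, with the six operations and the constructible $t$-structure \cite{IM,Ter,Tub}. The Betti and Hodge realisations commute with these operations. The Betti realisation is conservative, so vanishing statements may be checked on sheaves. We call a complex \emph{lisse} if its Betti cohomology sheaves are local systems.

Motivic and de Rham periods are written $[V,\sigma,\omega]^{\fm}$ and $[V,\varphi,\omega]^{\fdr}$. If $(e_i)$ is a basis of $V_{\dR}$, the coaction is \cite{BrNotes}
\begin{equation}\label{eq:rho}
\rho^{\fm}[V,\sigma,\omega]^{\fm}=\sum_i[V,\sigma,e_i]^{\fm}\otimes[V,e_i^\vee,\omega]^{\fdr}.
\end{equation}
As in \cite{Mou}, it is taken at a fixed value of the kinematics.

\subsection{Results}
We encode the kinematics in the symmetric matrix
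\[
Q_{ij}=\tfrac12\big(m_i^2+m_j^2+(x_i-x_j)^2\big),\qquad Q_{i\infty}=\tfrac12,\qquad Q_{\infty\infty}=0 .
\]
It is indexed by $I=E\cup\{\infty\}$ for the full motive of \cite{Mou}, and by $I=E$ for the reduced one. We treat both at once by regarding $\infty$ as one more massless edge. In fact $Q$ may be any symmetric matrix over $k$.

Put $Q(\alpha)=\sum Q_{ij}\alpha_i\alpha_j$. Let $\Delta$ be the Newton polytope of this polynomial, and define integers $h^*_w$ by
\[
\sum_{j\ge0}\#(j\Delta\cap\mathbb Z^I)\,z^j=(1-z)^{-|I|}\sum_w h^*_wz^w .
\]
We assume throughout that $\dim\Delta=|I|-1$. Otherwise the graph is scaleless and none of the integrals below converges. For the full motive, this only excludes the case where $Q_{ij}=0$ for all $i,j\in E$.

The \emph{Euclidean region} is defined by $k\subset\RR$ and $Q_{ij}\geq0$. It contains all kinematics with Euclidean momenta and masses $m_i\ge0$, and it also allows light-like legs. There the integrals are defined by Feynman parameters (\S\ref{ss:integrands}).

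Let $B_Q$ be the vector space of symmetric matrices which vanish in every entry where $Q$ does. We call it the \emph{type} of $Q$. A subset $S\subset I$ is \emph{null} if $Q_{ij}=0$ for all $i,j\in S$. We write $Q_{\gamma,S}$ for the block with rows $\gamma$ and columns $S$, and $Q_\gamma=Q_{\gamma,\gamma}$.

\begin{definition}
The matrix $Q$ is \emph{tame} if, for every null set $S$ and every $\gamma\subset I$, the block $Q_{\gamma,S}$ has the same rank as for a general element of $B_Q$. It is \emph{generic in its type} if, in addition, the same holds for every $Q_\gamma$.
\end{definition}

The rank of a single column depends only on the type. Hence $Q$ is tame, whatever determinants vanish, unless two massless edges satisfy $(x_i-x_j)^2=0$. In particular all kinematics with Euclidean momenta are tame, once equal propagators have been merged.

\begin{theorem}\label{thm:A}
For every $Q$ there is a Nori motive $\mot(\Gamma)$, with pinching and cutting morphisms, which is the motive of \cite{Mou} for the generic kinematics considered there. It has the following properties.
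\begin{enumerate}
\item Its de Rham realisation is spanned by the convergent integrands.
\item In the Euclidean region, every convergent integral is a period of $\mot(\Gamma)$.
\item Its weights are even, and $\gr^W_{2w}\mot(\Gamma)$ is a sum of at most $h^*_w$ motives $\chi(-w)$, with $\chi$ a character of order at most two. There are exactly $h^*_w$ of them if $Q$ is generic in its type.
\end{enumerate}
\end{theorem}

Our main result computes these pieces. For $\gamma\subset I$, let $a(\gamma)$ be the corank of the block $\gamma\times\gamma$ of a general element of $B_Q$, and set
\begin{equation}\label{eq:w}
w(\gamma)=\tfrac12\rk Q_\gamma+a(\gamma).
\end{equation}
When $\rk Q_\gamma$ is even, let $\chi_\gamma$ be the quadratic Artin motive attached to the signed discriminant of the non-degenerate part of $Q_\gamma$. We will see that $\chi_\gamma(-w(\gamma))$ is the only cohomology of the maximally cut quotient graph $(\Gamma/\gamma^c,\gamma)$.

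\begin{theorem}\label{thm:B}
If $Q$ is tame, then $\gr^W_{2w}\mot(\Gamma)$ is canonically the homology of the complex
\begin{equation}\label{eq:complex}
\bigoplus_{\substack{|\gamma|=2w+1\\ w(\gamma)=w}}\chi_\gamma(-w)\xrightarrow{\ \partial\ }
\bigoplus_{\substack{|\gamma|=2w\\ w(\gamma)=w}}\chi_\gamma(-w)\xrightarrow{\ \partial\ }
\bigoplus_{\substack{|\gamma|=2w-1\\ w(\gamma)=w}}\chi_\gamma(-w).
\end{equation}
The component of $\partial$ from $\gamma$ to $\gamma'$ is the isomorphism given by \eqref{eq:partial} if $\gamma'\subset\gamma$, and is zero otherwise.
\end{theorem}

The first arrow gives the relations caused by vanishing determinants. The second imposes the cancellation of divergences. For the kinematics of \cite{Mou}, the only degenerate subset is $\{\infty\}$. We then recover \cite[Theorem 1.2]{Mou} and its version for the full motive, including the exceptional kernel in weight two.

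For Euclidean momenta the answer is governed by a matroid.

\begin{corollary}\label{cor:euclid}
Take Euclidean momenta and masses $m_i\ge0$, with $D_1,\dots,D_n$ distinct. Put $D_\infty=1$, and let $\mu$ be the M\"obius function of the matroid of linear relations among the polynomials $(D_i)_{i\in I}$. For $w\ne1$,
\[
\gr^W_{2w}\mot(\Gamma)\simeq\bigoplus_{F\text{ flat of rank }2w}\chi_F(-w)^{\oplus|\mu(F)|}.
\]
For $w=1$, one takes the kernel of a surjection from this sum to $\QQ(-1)^{\oplus z}$, where $z=\#\{i\in I: Q_{ii}=0\}$.
\end{corollary}

Suppose now that $Q$ is generic in its type. The first term of \eqref{eq:complex} then vanishes, and the middle terms are indexed by
\[
\mathcal C=\{\gamma\subset I:\ |\gamma|\text{ even},\ \det Q_\gamma\ne0\}.
\]
An element $\gamma\in\mathcal C$ stands for the scalar integral of the quotient graph with edges $\gamma\cap E$, in dimension $|\gamma|$. This integral may diverge. We call a linear combination of such graphs \emph{balanced} if it lies in $\ker\partial$.

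\begin{theorem}\label{thm:C}
Let $Q$ be in the Euclidean region and generic in its type. Every balanced combination of quotient graphs defines the motivic period of a convergent integral, and every convergent integral arises in this way. For every convergent integrand $\omega$,
\begin{equation}\label{eq:coaction}
\rho^{\fm}I^{\fm}(\Gamma,\omega)=\sum_{\gamma\in\mathcal C}I^{\fm}(\Gamma/\gamma^c)\otimes I^{\fdr}(\Gamma,\gamma,\omega).
\end{equation}
Here $I^{\fdr}(\Gamma,\gamma,\omega)$ is a de Rham period of the cut graph $(\Gamma,\gamma)$. These de Rham periods form a balanced family, so the right-hand side is defined without regularisation.
\end{theorem}

Proposition \ref{prop:limit} shows that the period of a balanced combination is the limit of the same combination of massive integrals.

\begin{remark}
One would like Theorem \ref{thm:B} to hold for every $Q$. This is false: at some non-tame points \eqref{eq:complex} is not a complex (Example \ref{ex:wild}). At such points we prove Theorem \ref{thm:A}, but we have no closed formula for the multiplicities. We also do not extend the bound of \cite[Theorem 1.1]{Mou} on the weight in terms of $d$.
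\end{remark}

\subsection{Relation to other work}
\subsubsection{One-loop motives}
We take from \cite{Mou} the quadric in embedding space, the use of the anti-invariant part of its cohomology, and the pinching and cutting morphisms. It is suggested in \cite[\S6.3]{Mou} that those methods should allow some masses to vanish. The main new ingredient here is the way we pass to a special point: an ordinary restriction to $B_Q$, followed by an exceptional restriction to $Q$.

In Feynman parameters, one-loop motives were studied by Bloch and Kreimer \cite{BK}. Tapu\v skovi\'c \cite{Tap} computed coactions in dimension four in Brown's framework \cite{Br}, including cases with vanishing masses, with right entries expressed as de Rham logarithms. Motives of hyperbolic simplices go back to Goncharov \cite{Gon}. M\"obius multiplicities are familiar from arrangements of hypersurfaces \cite{Dup}.

\subsubsection{Dimensional regularisation}
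Abreu, Britto, Duhr and Gardi \cite{ABDG} conjectured a diagrammatic coaction for dimensionally regularised one-loop integrals, and examined the cancellation of poles in examples. See \cite{CDD} for a recent proposal in that setting. Those formulas concern Laurent series in the regulator, whereas we determine a motive of finite rank which involves no regulator.

\subsubsection{Finite integrals}
The description of convergent integrands by the Newton polytope is known \cite{NP,CKN}, and the Hodge theory of toric hypersurfaces that we use is due to Danilov, Khovanskii and Batyrev \cite{DK,Bat}. For massless boxes, the idea that divergences cancel through relations indexed by triple cuts appears in \cite{BCT}. Theorem \ref{thm:B} gives a form of it in every weight.

\subsection{Organisation of the paper}
Section \ref{s:integrals} describes the integrals and the linear algebra of tame matrices. Section \ref{s:motives} defines the motives, and section \ref{s:periods} shows that convergent integrals are their periods. Section \ref{s:weights} computes the weight-graded pieces. Section \ref{s:coaction} treats the coaction.

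\section{One-loop integrals with arbitrary kinematics}\label{s:integrals}
We put $M=|I|$ and fix an order on $I$. We write $\Sym$ for the affine space of symmetric $I\times I$ matrices.

\subsection{Convergent integrands}\label{ss:integrands}
Let $T\subset\PP(k^I)$ be the torus, $\Omega$ its standard invariant top form, and $T_{>0}$ its positive part. For $\nu\in\mathbb Z^I$ with $|\nu|=\sum\nu_i$ even, set
\[
\omega_\nu=\alpha^\nu\,Q(\alpha)^{-|\nu|/2}\,\Omega .
\]

\begin{definition}
A \emph{convergent integrand} is a $k$-linear combination of forms $\omega_\nu$ with $\nu$ in the interior of the cone $\RR_{\ge0}\Delta$. In the Euclidean region, its integral over $T_{>0}$ is called a \emph{convergent integral}.
\end{definition}

In the Euclidean region these are exactly the absolutely integrable combinations of the $\omega_\nu$; see \S\ref{ss:toric}. They include the momentum space integrals, with or without numerators.

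\begin{lemma}
Let $I=E\cup\{\infty\}$. Take momenta in $\RR^d$ and masses $m_i\ge0$, with distinct propagators. If \eqref{eq:momentum} converges, it is a convergent integral in the above sense.
\end{lemma}
\begin{proof}
Put $\nu_\infty=d-\sum_{i\in E}\nu_i$, and allow complex exponents. All off-diagonal entries of $Q$ are positive. Hence \eqref{eq:momentum} converges absolutely, and is holomorphic in $\nu$, on the convex set $\mathcal D$ where $|\nu|=d$ and $2\Re\nu_i<d$ for all massless $i\in I$. The interior of $\RR_{\geq0}\Delta$ is given by $y_i>0$ for all $i$ and $2y_i<|y|$ for massless $i$.

For $b\in\mathbb N^I$, consider
\[
G_b(\nu)=\frac{2}{\prod_i\Gamma(\nu_i+b_i)}\int_{\RR_{>0}^I}\alpha^{\nu+b}\,(-\partial_\alpha)^b e^{-Q(\alpha)}\prod_i\frac{\mathrm d\alpha_i}{\alpha_i}.
\]
The derivative is a combination of terms $\alpha^ce^{-Q}$ with $|c|\equiv|b|\pmod2$, and with $c_i\le|b|-b_i$ for massless $i$. For $y=\Re(\nu+b+c)$ and such $i$ we get $|y|-2y_i\ge d-2\Re\nu_i-b_i$. So $G_b$ converges term by term provided that $b_i>-\Re\nu_i$ for all $i$, and $b_i<d-2\Re\nu_i$ for massless $i$.

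For $\nu\in\mathcal D$, the allowed $b$ form a non-empty product of intervals, since $d\ge2$. Integration by parts shows that $G_b(\nu)$ is the same for all of them. We obtain a holomorphic function on $\mathcal D$.

The set $\mathcal D$ meets the positive orthant. There $G_0$ equals \eqref{eq:momentum}, because integrating over $\alpha_\infty$ and the overall scale gives the usual Feynman parametrisation; this is Symanzik's formula \cite{Sym}. The two functions therefore agree on $\mathcal D$. For integral $\nu$, integration over the overall scale turns each term of $G_b$ into a multiple of $\int\omega_{\nu+b+c}$, with coefficient in $k$.
\end{proof}

\subsection{Kernels}
Let $B\subset\Sym$ be an affine subspace through $Q$, with direction $\vec B$. Over $\bar k$, put
\[
K_\gamma=\ker Q_\gamma,\qquad K_\gamma^+=\{v\in K_\gamma:\ Q'(v)=0\text{ for all }Q'\in\vec B\}.
\]

\begin{definition}
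The subspace $B$ is \emph{adapted} to $Q$ if each $K^+_\gamma$ is the fibre at $Q$ of a subbundle of the trivial bundle $k^\gamma$, defined near $Q$ in $B$, whose fibre at every $Q'$ lies in $\ker Q'_\gamma$.
\end{definition}

The choices $B=\{Q\}$ and $B=\Sym$ are always adapted, with $K^+_\gamma=K_\gamma$ and $K^+_\gamma=0$ respectively.

\begin{lemma}\label{lem:tame}
If $Q$ is tame, then $B_Q$ is adapted and $\dim K_\gamma^+=a(\gamma)$. Moreover
\begin{equation}\label{eq:a}
a(\gamma)=\max_{S\subset\gamma\text{ null}}\big(|S|-\#\{i\in\gamma:\ Q_{ij}\ne0\text{ for some }j\in S\}\big).
\end{equation}
\end{lemma}
\begin{proof}
A vector $v$ satisfies $Q'(v)=0$ for all $Q'\in B_Q$ if and only if its support is null. So $K_\gamma^+$ is the union of the spaces $\ker Q_{\gamma,S}\subset \bar k^S$, for $S\subset\gamma$ null. By tameness each of them extends to a subbundle near $Q$.

At a general point $Q'$ of $B_Q$, any vector $v\in\ker Q'_\gamma$ extends to a local section of the kernel. Differentiating the equation $Q'(v)=0$ shows that $Q''(v)=0$ for all $Q''\in B_Q$. Thus the general kernel is the union of our finitely many subbundles, and so it equals one of them. That subbundle contains the others generically, hence also at $Q$. This proves the first claim.

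The non-zero entries of a general block $Q'_{\gamma,S}$ are independent variables. Its rank is therefore given by K\H onig's theorem, which yields \eqref{eq:a}.
\end{proof}

\section{Motives in embedding space}\label{s:motives}
\subsection{Notations}
Let $f$ be a section of a line bundle on a variety $Y$. Let $j$ be the inclusion of the complement of the zero section in the total space. We set $\cJ(f)=f^*j_*\QQ$. This construction commutes with all pullbacks, and there is a triangle
\begin{equation}\label{eq:triangle}
\QQ\to\cJ(f)\to\QQ_{\{f=0\}}(-1)[-1]\to\QQ[1].
\end{equation}
We call the last arrow the Gysin morphism. If $Y$ is smooth and sections $f_i$ define a simple normal crossing divisor, then $\bigotimes\cJ(f_i)$ is the direct image of $\QQ$ from the complement, and the Gysin morphisms are the usual ones.

For a point $y$ of a smooth variety $Y$ of dimension $b$, put
\[
\fib_y\mathcal F=y^!\mathcal F\,(b)[2b].
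\]
We use three standard facts. In the last two, $\mathcal G$ is a complex on a variety $Z$, pulled back to $Z\times Y$.
\begin{enumerate}
\item[(F1)] If $\mathcal F$ is lisse near $y$, then $\fib_y\mathcal F=y^*\mathcal F$ (purity).
\item[(F2)] If $U\subset Z\times Y$ is open and $g\colon U\to Y$ is the projection, then $\fib_yg_*(\mathcal G|_U)=R\Gamma(U_y,\mathcal G)$ (base change for $y^!$ and $g_*$).
\item[(F3)] If the zero scheme of $f$ on $Z\times Y$ is a divisor which is smooth over $Z$, then $\mathcal G\otimes\cJ(f)$ is the direct image of $\mathcal G$ from $\{f\ne0\}$ (K\"unneth formula).
\end{enumerate}

\subsection{Definition}
Let $N=k^I\oplus(k^I)^\vee\oplus k^2$, with the split quadratic form $q(x,\xi,y_1,y_2)=\xi(x)+y_1y_2$ and its polar form $\langle\cdot,\cdot\rangle$. Let $X\subset\PP(N)$ be its quadric, of dimension $2M$. For $Q\in\Sym$ and $\alpha\in k^I$, put
\[
u(\alpha)=(\alpha,Q\alpha,0,0),\qquad\text{so that }\ q(u(\alpha))=Q(\alpha).
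\]
Let $u_i$ be the images of the basis vectors, and $l_i=\langle u_i,\cdot\rangle$. These linear forms are independent for every $Q$. They are the linearised propagators.

The reflection $s$ which exchanges $y_1$ and $y_2$ fixes every $u_i$. A superscript $-$ denotes the part on which $s$ acts by $-1$. Recall that a reflection acts trivially on the cohomology of a smooth quadric of odd dimension. In even dimension, its anti-invariant part is spanned by the difference of the two families of maximal linear subspaces. In particular $R\Gamma(X)^-=\QQ(-M)[-2M]$.

For $\gamma\subset\beta\subset I$, consider on $X\times\Sym$ the complex
\[
\cJ_{\beta,\gamma}=\bigotimes_{i\in\beta\setminus\gamma}\cJ(l_i)\otimes\bigotimes_{i\in\gamma}\QQ_{\{l_i=0\}}(-1)[-1],
\]
and on $\Sym$ the complex $\cM(\beta,\gamma)=(\pr_*\cJ_{\beta,\gamma})^-(M)[2M]$. We abbreviate $\cM=\cM(I,\emptyset)$.

\begin{definition}
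The motive of the cut quotient graph $(\Gamma/\beta^c,\gamma)$ with respect to $B$ is
\[
\mot_B(\Gamma/\beta^c,\gamma)=H^0\fib_Q\big(\cM(\beta,\gamma)|_B\big).
\]
We omit $B$ when $B=B_Q$, and $\gamma$ when it is empty.
\end{definition}

The first two arrows of \eqref{eq:triangle}, for $f=l_e$, give the pinching and cutting morphisms
\[
\mot(\Gamma/e,\gamma)\to\mot(\Gamma,\gamma)\to\mot(\Gamma,\gamma\cup\{e\}),
\]
and likewise for quotient graphs. We write $c_\gamma\colon\mot(\Gamma)\to\mot(\Gamma,\gamma)$ for the composite of the cuts.

\begin{lemma}\label{lem:lisse}
If $Q$ is generic in its type, the complexes $\cM(\beta,\gamma)|_{B_Q}$ are lisse near $Q$. For the generic kinematics of \cite{Mou}, our motives are those defined there.
\end{lemma}
\begin{proof}
The quadric $X_\gamma=X\cap\{l_i=0,\ i\in\gamma\}$ has vertex $\PP(u(K_\gamma))$. Its corank is constant near $Q$ in $B_Q$, so the family is \'etale locally trivial. Thus $\cM(\gamma,\gamma)$ is lisse, and the general case follows from \eqref{eq:triangle}.

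By (F1) we may then compute with stalks. For the kinematics of \cite{Mou}, the $l_i$ define a normal crossing divisor on $X$, except at the point $[u_\infty]$ when $\infty\in I$. The reflection acts trivially on the stalk of $\cJ_{\beta,\gamma}$ at this point, so replacing that stalk by zero does not change the anti-invariant cohomology. What remains is the definition of \cite[\S\S5--7]{Mou}, for the vectors $u_i$ in $(N,-q)$.
\end{proof}

\section{Motivic periods}\label{s:periods}
\subsection{Feynman parameters}
The next statement is a motivic form of the Feynman parametrisation, valid over all of $\Sym$.

\begin{proposition}\label{prop:feynman}
There is an isomorphism
\[
\cM\simeq\pr_!\big(\cJ(Q(\alpha))|_{T\times\Sym}\big)[M-1].
\]
The same holds for $\cM(\beta,\emptyset)$, $\beta\ne\emptyset$, with the torus of $\PP(k^\beta)$ and the shift $|\beta|-1$. Up to sign, pinching an edge corresponds to the connecting morphism of a coordinate hyperplane.
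\end{proposition}
\begin{proof}
Write $P=\PP(k^I)$, and let $\mathcal G$ be the extension by zero of $\QQ_T$ to $P$. On $X\times P\times\Sym$ put $f=\sum\alpha_il_i$. We push $\mathcal G\otimes\cJ(f)$ forward to $\Sym$ in two ways.

\emph{Along $P$.} We claim that the result is $\bigotimes\cJ(l_i)[1-M]$. By proper base change, we may replace $X\times\Sym$ by the total space of $\mathcal O_X(1)^{\oplus I}$, with $l_i$ the tautological sections. There $\{f=0\}$ is smooth over $P$. By (F3) and (F2), the exceptional fibres of the direct image are the cohomology of the affine space $\{\sum\alpha_il_i=1\}$ relative to the coordinate hyperplanes.

If some $l_i$ vanishes, this pair is empty or has a factor $(\mathbb A^1,0)$, so it is acyclic. Our complex is therefore the direct image of its restriction to $\{\prod l_i\ne0\}$. On that open set, rescaling the $\alpha_i$ makes the pair constant, with cohomology $\QQ[1-M]$ dual to the standard simplex. This proves the claim.

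\emph{Along $X$.} We claim that the anti-invariant direct image of $\cJ(f)$ on $P\times\Sym$ is $\cJ(Q(\alpha))(-M)[-2M]$. The hyperplane section $\{f=0\}$ of $X$ can be singular only at $[u(\alpha)]$. At that point the derivative of $f$ in the direction $Q'\in\Sym$ is $Q'(\alpha)$, which is not always zero. So the total space of $\{f=0\}$ is smooth, and by (F2) the exceptional fibres are the cohomology of $X\setminus u(\alpha)^\perp$.

If $Q(\alpha)=0$, this is an affine space and has no anti-invariant cohomology. If $Q(\alpha)\neq0$, the section is a smooth quadric of odd dimension, so restriction from $X$ is an isomorphism on anti-invariant parts. Our complex is thus the direct image of the constant complex $R\Gamma(X)^-$ from $\{Q(\alpha)\ne0\}$. The divisor $\{Q(\alpha)=0\}$ of $P\times\Sym$ is smooth, which proves the second claim.

The projection formula now gives the isomorphism, and the argument for $\beta$ is the same. In the first computation, the connecting morphism of $\{\alpha_e=0\}$ induces a morphism $\bigotimes_{i\neq e}\cJ(l_i)\to\bigotimes_i\cJ(l_i)$. By adjunction it is determined by its restriction to $\{\prod l_i\ne0\}$, where it is $\pm1$. So it is the pinching morphism up to sign.
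\end{proof}

\subsection{Betti and de Rham classes}\label{ss:toric}
Let $P_\Delta\supset T$ be the projective toric variety of $\Delta$. The polynomial $Q(\alpha)$ is a section of an ample line bundle on it, so its non-vanishing locus $U_Q$ is affine.

\begin{proposition}\label{prop:toric}
For every $Q$ we have $\fib_Q(\cM|_{B_Q})\simeq R\Gamma(U_Q,U_Q\setminus T)[M-1]$. This complex has no cohomology in positive degrees, and parts (1) and (2) of Theorem \ref{thm:A} hold.
\end{proposition}
\begin{proof}
Restrict Proposition \ref{prop:feynman} to $B_Q$, and compute $\pr_!$ with the compactification $P_\Delta$. The monomials at the vertices of $\Delta$ have no common zero on $P_\Delta$. Hence the universal divisor in $P_\Delta\times B_Q$ is a vector bundle over $P_\Delta$. By (F3),
\begin{equation}\label{eq:affine}
\cM|_{B_Q}\simeq g_*\mathcal G[M-1],
\end{equation}
where $\mathcal G$ is now the extension by zero of $\QQ_T$ to $P_\Delta$, and $g$ is the projection to $B_Q$ of the complement of that divisor. The morphism $g$ is affine. The first two assertions follow from (F2) and Artin vanishing.

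Choose a toric resolution $\pi\colon\tilde P\to P_\Delta$, with boundary divisor $D$. The relative de Rham cohomology is the hypercohomology of $\Omega^\bullet(\log D)(-D)$ on $\pi^{-1}(U_Q)$. Each term of this complex is a sum of copies of the canonical sheaf of $\tilde P$, whose higher direct images under $\pi$ vanish. As $U_Q$ is affine, the top cohomology is spanned by the regular top forms on $\pi^{-1}(U_Q)$. Those with a pole of order at most $j$ along $\{Q=0\}$ are spanned by the $\omega_\nu$ with $\nu$ interior to $j\Delta$. This proves (1).

In the Euclidean region, $Q$ does not vanish on the closure of $T_{>0}$ in $\tilde P(\RR)$. This closure is a compact manifold with corners, with one facet on each component of $D$. It defines a relative Betti class $\sigma$, which proves (2). It also shows that a combination of the $\omega_\nu$ is absolutely integrable if and only if it has no pole along $D$.
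\end{proof}

For a convergent integrand we set $I^{\fm}(\Gamma,\omega)=[\mot(\Gamma),\sigma,\omega]^{\fm}$.

\section{Weight-graded computation}\label{s:weights}
In \S\S\ref{ss:max}--\ref{ss:ss}, $B$ is any subspace adapted to $Q$, and $w(\gamma)=\frac12\rk Q_\gamma+\dim K^+_\gamma$. For $Q$ tame and $B=B_Q$, this agrees with \eqref{eq:w} by Lemma \ref{lem:tame}.

\subsection{Maximal cuts}\label{ss:max}
Let $N_\gamma\subset N$ be the common kernel of the $l_i$ for $i\in\gamma$, at the point $Q$. Its radical is $u(K_\gamma)$, which we identify with $K_\gamma$. Let $\cX_\gamma\subset X\times B$ be the family of the quadrics $X_\gamma$.

\begin{lemma}\label{lem:smooth}
The differentials of the $l_i$, $i\in\gamma$, on $X\times B$ are independent at a point $(x,Q)$ of $\cX_\gamma$ if and only if $x\notin\PP(K_\gamma^+)$.
\end{lemma}
\begin{proof}
Let $v\neq0$ be supported on $\gamma$. The differential of $\sum v_il_i$ along $X$ vanishes at $x$ if and only if $x=[u(v)]$, and then $v\in K_\gamma$. Its derivative in the direction $Q'\in\vec B$ is then $Q'(v)$.
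\end{proof}

Suppose that $w(\gamma)$ is an integer. Call a subspace $\Lambda\subset N_\gamma\otimes\bar k$ \emph{admissible} for $\gamma$ if it is isotropic, meets $K_\gamma^+$ trivially, and has dimension $M+1-w(\gamma)$. The form on $N_\gamma$ has rank
\[
\varrho=2M+2-|\gamma|-\dim K_\gamma\ge2,
\]
and $M+1-w(\gamma)=\varrho/2+\dim(K_\gamma/K_\gamma^+)$. So the admissible subspaces are the lifts of the maximal isotropic subspaces of $N_\gamma/K^+_\gamma$. They fall into two families, exchanged by $s$.

The split space $N$ is isometric to the orthogonal sum of $N_\gamma/K_\gamma$, the non-degenerate part of $Q_\gamma$, and hyperbolic planes. Hence the Galois group permutes the two families through $\chi_\gamma$.

By Lemma \ref{lem:smooth}, $\PP(\Lambda)\times\{Q\}$ lies in the smooth locus of $\cX_\gamma$. It therefore has a cycle class $\mathrm{cl}(\Lambda)$ in the cohomology of $\cX_\gamma$ with support in the fibre over $Q$. We put $[\Lambda]_\gamma=\mathrm{cl}(\Lambda)-\mathrm{cl}(s\Lambda)$.

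\begin{proposition}\label{prop:max}
The complex $\fib_Q(\cM(\gamma,\gamma)|_B)$ vanishes if $\rk Q_\gamma$ is odd. Otherwise its only cohomology is $\chi_\gamma(-w(\gamma))$, in degree $2w(\gamma)-|\gamma|$. It is generated by $[\Lambda]_\gamma$, which depends only on the family of $\Lambda$.
\end{proposition}
\begin{proof}
Shrink $B$ so that $K_\gamma^+$ extends to a subbundle of the radical, of rank $a$ say. The reflection acts trivially on its projectivisation. We may therefore remove this closed subset from $\cX_\gamma$ and use the direct image with proper support.

The complement is an affine bundle of rank $a$ over a family $\bar\cX$ of projective quadrics, whose fibre over $Q$ is the quadric $\bar X$ of $N_\gamma/K_\gamma^+$. By Lemma \ref{lem:smooth}, the total space $\bar\cX$ is smooth along $\bar X$. So its cohomology with support in $\bar X$ is the homology of $\bar X$. Up to shift and twist, our complex is thus the anti-invariant homology of $\bar X$. Since $\Lambda$ maps isomorphically onto its image $\bar\Lambda$, the class $\mathrm{cl}(\Lambda)$ corresponds to the fundamental class of $\PP(\bar\Lambda)$.

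Now $\bar X$ is a cone over a smooth quadric of dimension $\varrho-2$. Its vertex is fixed by $s$, and the rest is an affine bundle over that quadric. Its anti-invariant homology is therefore zero if $\varrho$ is odd. If $\varrho$ is even, it is the line spanned by the difference of the two families of maximal linear subspaces. Note that $\varrho\equiv\rk Q_\gamma\pmod 2$.

Finally, $\PP(\Lambda)$ has codimension $M-|\gamma|+w(\gamma)$ in $X_\gamma$. The definition of $\cM(\gamma,\gamma)$ includes the twist $(M-|\gamma|)$ and the shift $[2M-|\gamma|]$. This gives the stated degree and weight.
\end{proof}

\subsection{The spectral sequence}\label{ss:ss}
Let $\gamma'=\gamma\setminus\{e\}$ with $w(\gamma')=w(\gamma)$ an integer. From the definitions, $K^+_{\gamma'}\cap N_\gamma\subset K^+_\gamma$. So a subspace which is admissible for $\gamma$ is admissible for $\gamma'$. Near $\PP(\Lambda)$, the family $\cX_\gamma$ is a smooth divisor in the smooth variety $\cX_{\gamma'}$. The Gysin morphism therefore sends $[\Lambda]_\gamma$ to $[\Lambda]_{\gamma'}$, and it is an isomorphism by Proposition \ref{prop:max}. We set
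\begin{equation}\label{eq:partial}
\partial[\Lambda]_\gamma=\sum_{\substack{e\in\gamma\\ w(\gamma\setminus\{e\})=w(\gamma)}}(-1)^{\#\{i\in\gamma:\,i<e\}}\,[\Lambda]_{\gamma\setminus\{e\}} .
\end{equation}

\begin{theorem}\label{thm:general}
Let $B$ be adapted to $Q$. Then $\mot_B(\Gamma/\beta^c,\gamma_0)$ has even weights. Its piece of weight $2w$ is the homology of \eqref{eq:complex}, with the sums restricted to $\gamma_0\subset\gamma\subset\beta$. Up to sign, pinching and cutting induce the inclusions and projections of these complexes.
\end{theorem}
\begin{proof}
The cohomology sheaf of $\cJ_{\beta,\gamma_0}$ in degree $j$ is the sum of the $\QQ_{\cX_\gamma}(-j)$, over $\gamma_0\subset\gamma\subset\beta$ with $|\gamma|=j$. The filtration by truncations gives a spectral sequence of motives
\begin{equation}\label{eq:ss}
E_1^{-j,\,i+j}=\bigoplus_{|\gamma|=j}H^i\fib_Q(\cM(\gamma,\gamma)|_B)\ \Longrightarrow\ H^i\fib_Q(\cM(\beta,\gamma_0)|_B).
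\end{equation}
It is functorial for pinching and cutting, and $d_1$ is the alternating sum of the Gysin morphisms.

By Proposition \ref{prop:max}, the odd rows vanish, and row $2w$ consists of the $\chi_\gamma(-w)$ with $w(\gamma)=w$. We have just seen that $d_1=\partial$. The higher differentials join pure motives of different weights, so they vanish. For the same reason the filtration on the abutment is the weight filtration. Taking $i=0$ gives the theorem.
\end{proof}

Theorem \ref{thm:B} follows, by Lemma \ref{lem:tame}.

\begin{remark}
With no hypothesis on $Q$, the theorem also computes the two most obvious extensions of the motive of \cite{Mou}. For $B=\Sym$ one gets the normalised anti-invariant cohomology of $X\setminus\bigcup X_i$, whose graded pieces are cokernels. It loses its weight zero part as soon as one edge is massless. For $B=\{Q\}$ one gets the stalk of $\mathcal H^0\cM$, whose graded pieces are kernels. It loses the top weight of a massive box as soon as one principal $3\times3$ minor vanishes. This is the reason for the intermediate choice $B_Q$.
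\end{remark}

\subsection{Euclidean momenta}
\begin{proof}[Proof of Corollary \ref{cor:euclid}]
The off-diagonal entries of $Q$ are positive, so $Q$ is tame. By \eqref{eq:a}, $a(\gamma)=0$ except for the massless singletons, which have $a=w=1$.

In the embedding space of $\RR^d$, of signature $(d+1,1)$, the polynomials $D_i$ correspond linearly to vectors with Gram matrix $-2Q$ \cite[\S3.2]{Mou}. The span of two or more of them contains a negative vector, so it is non-degenerate. Apart from the massless singletons, $\rk Q_\gamma$ is therefore the rank of $\gamma$ in the matroid.

The first arrow of \eqref{eq:complex} thus splits according to the flat $F$ spanned by $\gamma$. A subspace admissible for $F$ is admissible for all its spanning subsets. This identifies every $\chi_\gamma$ with $\chi_F$, and $\partial$ with the simplicial boundary modulo non-spanning sets. The cokernel is $\chi_F(-w)$ tensored with the $F$-component of the Orlik--Solomon algebra, which has dimension $|\mu(F)|$ \cite[Chapter 3]{OT}.

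The third term of \eqref{eq:complex} is zero for $w\ne1$, and is $\QQ(-1)^{\oplus z}$ for $w=1$. The arrow to it is onto because the abutment of \eqref{eq:ss} vanishes in degree one, by Proposition \ref{prop:toric}.
\end{proof}

\subsection{Kinematics generic in their type}
Over the open set of $B_Q$ formed by the matrices of that type which are generic in it, $\cM$ is lisse by Lemma \ref{lem:lisse}. There $2w(\gamma)-|\gamma|$ is the corank of $Q_\gamma$, so \eqref{eq:ss} has no terms in negative degree. With Proposition \ref{prop:toric}, this shows that $\cM$ is a motivic local system $\cV$ placed in degree zero. The filtration of Theorem \ref{thm:general} exists over this open set and gives
\begin{equation}\label{eq:kernel}
\gr^W_{2w}\cV=\ker\Big(\bigoplus_{\gamma\in\mathcal C,\ |\gamma|=2w}\chi_\gamma(-w)\xrightarrow{\ \partial\ }\bigoplus_{\substack{|\gamma|=2w-1\\ \dim K_\gamma=1}}\chi_\gamma(-w)\Big).
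\end{equation}

\begin{proposition}\label{prop:rank}
If $Q$ is generic in its type, then
\[
\rk\gr^W_{2w}\mot(\Gamma)=\sum_{w(\gamma)=w}(-1)^{|\gamma|}=h^*_w .
\]
\end{proposition}
\begin{proof}
The first equality is the Euler characteristic of row $2w$ of \eqref{eq:ss}. For the second we may take $Q$ general in $B_Q$, so that $Z=\{Q=0\}\subset T$ is non-degenerate with respect to $\Delta$.

Put $m=M-1$, and let $e^w$ be the Euler characteristic of $\gr_F^w$ of compactly supported cohomology. Then $e^w(T)=(-1)^{m-w}\binom mw$. The formula of Danilov and Khovanskii \cite[\S4]{DK} states that, for $w\ge1$,
\[
e^{w-1}(Z)=(-1)^{m-1}h_w^*+(-1)^{m-w}\tbinom mw .
\]
By Proposition \ref{prop:feynman} and \eqref{eq:triangle}, we get $(-1)^m\dim\gr_F^w\cV_Q=e^w(T)-e^{w-1}(Z)=(-1)^mh^*_w$. By \eqref{eq:kernel}, $\gr_F^w$ and $\gr^W_{2w}$ have the same dimension. For $w=0$ both sides equal $1$.
\end{proof}

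\begin{example}
Take the reduced motive of the $n$-gon with massless edges and light-like legs, for $n\ge5$. By \eqref{eq:a}, the degenerate subsets are the $n$ singletons, the $n$ adjacent pairs, and the $n(n-3)$ triples containing an adjacent pair. The ranks in weights $0,2,4,6,8,\dots$ are
\[
1,\qquad \tfrac12n(n-5),\qquad \tbinom n4-n(n-4),\qquad\tbinom n6,\qquad\tbinom n8,\ \dots
\]
For the hexagon this gives $1,3,3,1$, in place of the generic $1,15,15,1$. The number $n(n-4)$ agrees with the number of conformal constraints on box coefficients found in \cite{BHT}.
\end{example}

\begin{example}
The triangle with equal non-zero masses, two light-like legs and a general third leg is tame, but not generic in its type. For the full motive and $w=1$, the terms of \eqref{eq:complex} have ranks $2,4,1$. The first arrow is injective and the second is onto. The weights $0,2,4$ thus have ranks $1,1,1$, as befits an integral which is the square of a logarithm.
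\end{example}

\subsection{Arbitrary kinematics}\label{ss:wild}
\begin{proof}[End of the proof of Theorem \ref{thm:A}]
It remains to prove (3) for an arbitrary $Q$. Choose a line $L\subset B_Q$ through $Q$ which meets the generic locus. Let $\mathcal N$ be the exceptional restriction of $\cM|_{B_Q}$ to $L$, normalised as in the definition of $\fib$. Let $i$ be the inclusion of $Q$ in $L$, and $j$ that of a punctured neighbourhood on which $\mathcal N=\cV$. There is an exact sequence
\[
H^1(i^*j_*\cV)\to H^2(i^!\mathcal N)\to H^2(i^*\mathcal N).
\]
By base change, $\mathcal N$ is given by \eqref{eq:affine} over $L$. Since $g$ is affine, $\mathcal N[1]$ lies in perverse degrees $\le0$, so the last term vanishes. Thus $\mot(\Gamma)=H^2(i^!\mathcal N)(1)$ is a quotient of
\[
\Co(\cV):=H^1(i^*j_*\cV)(1).
\]
The functor $\Co$ realises to the coinvariants of the local monodromy, so it is right exact. It sends a quadratic character to zero if it is ramified at $Q$, and to its fibre otherwise. The images of the $\Co(W_{2w}\cV)$ filter $\mot(\Gamma)$, with graded pieces which are quotients of the $\Co(\gr^W_{2w}\cV)$. We conclude by \eqref{eq:kernel} and Proposition \ref{prop:rank}.
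\end{proof}

\begin{example}\label{ex:wild}
Tameness cannot be dropped from Theorem \ref{thm:B}. Take
\[
Q(\alpha)=(\alpha_1+2\alpha_2)(\alpha_3+2\alpha_4)+\alpha_\infty(\alpha_1+\alpha_2+\alpha_3+\alpha_4).
\]
This is a massless box with two opposite light-like legs, at a point where $Q_{13}Q_{24}=Q_{14}Q_{23}$. The sets $I$, $\{1,2,3,\infty\}$ and $\{1,2,3\}$ have $w=2$, whereas $\{1,2,3,4\}$ has $w=1$. The component of $\partial^2$ from $I$ to $\{1,2,3\}$ would be a single composite of two isomorphisms, and could not vanish.
\end{example}

\section{Diagrammatic motivic coaction}\label{s:coaction}
Except in the final remark, $Q$ is in the Euclidean region and generic in its type.

\subsection{Balanced combinations of quotient graphs}
For a mixed Artin--Tate motive $V$, the subspaces $F^w\cap W_{2w}$ give a functorial isomorphism $V_{\dR}\simeq(\gr^WV)_{\dR}$. For each $\gamma\in\mathcal C$, choose a generator $e_\gamma$ of $\chi_\gamma(-|\gamma|/2)_{\dR}$. A family $\lambda\in k^{\mathcal C}$ is balanced if $\partial\sum\lambda_\gamma e_\gamma=0$. By \eqref{eq:kernel}, balanced families correspond bijectively to classes $\omega_\lambda\in\mot(\Gamma)_{\dR}$.

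\begin{definition}\label{def:balanced}
For a balanced family $\lambda$ we set
\[
\sum_{\gamma\in\mathcal C}\lambda_\gamma\,I^{\fm}(\Gamma/\gamma^c):=[\mot(\Gamma),\sigma,\omega_\lambda]^{\fm}.
\]
By linearity, this defines $\sum I^{\fm}(\Gamma/\gamma^c)\otimes\lambda_\gamma$ for balanced families with values in any $k$-vector space.
\end{definition}

This extends the convention of \cite{Mou} for combinations of tadpoles with zero sum. To justify it, let $Q'$ be positive definite with positive rational entries, and put $Q_t=Q+tQ'$. For $t>0$ the scalar integrals of all quotient graphs converge:
\[
J_\gamma(t)=\int\eta_\gamma(t),\qquad\eta_\gamma(t)=\Big(\prod_{i\in\gamma}\alpha_i\Big)\,Q_{t,\gamma}(\alpha)^{-|\gamma|/2}\,\Omega .
\]
The integral is over the positive part of $\PP(\RR^\gamma)$, and $J_\emptyset=1$.

\begin{proposition}\label{prop:limit}
There are non-zero constants $\kappa_\gamma$, determined by the generators $e_\gamma$, such that for every balanced family
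\[
\int_\sigma\omega_\lambda=\lim_{t\to0^+}\sum_{\gamma\in\mathcal C}\lambda_\gamma\kappa_\gamma J_\gamma(t).
\]
\end{proposition}
\begin{proof}
For small $t\ne0$, all principal minors of $Q_t$ are non-zero. On the punctured disc, $\mathcal H^0\cM$ is therefore an admissible variation $\mathcal H$ of mixed Hodge structure \cite{Sai}, with graded pieces $\chi_\gamma(-|\gamma|/2)$ for all even $\gamma$.

Let $\gamma\in\mathcal C$ with $|\gamma|=2w>0$. The form $\eta_\gamma(t)$ has degree $2w-1$ and a pole of order $w$, so its class in $\mathcal H^0\cM(\gamma,\emptyset)$ lies in $F^w$. It generates the line $H^{2w-1}(\PP(\CC^\gamma)\setminus\{Q_{t,\gamma}=0\})$ whenever $\det Q_{t,\gamma}\ne0$. For $t\ne0$ this line is the top graded piece $\chi_\gamma(-w)$. Both variations extend to $t=0$, hence so does their identification.

After pinching, $\eta_\gamma(t)$ is thus a section of $F^w\cap W_{2w}\mathcal H$. Its image in $\chi_\gamma(-w)$ extends holomorphically to $t=0$ and does not vanish there. For $\gamma=\emptyset$ we take a constant generator of $W_0$.

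In Proposition \ref{prop:feynman}, restriction to the closed subset $T_{>0}$ of $T(\CC)$, followed by integration, defines $\sigma$ as a morphism of sheaves $\mathcal H^0\cM\to\QQ$ over $t\ge0$. It is compatible with pinching up to sign, and is non-zero on $W_0$. We may therefore rescale the $\eta_\gamma(t)$ by constants to get sections $e_\gamma(t)$ with graded value $e_\gamma$ at $t=0$, and with $\sigma(e_\gamma(t))=\kappa_\gamma J_\gamma(t)$.

After the base change $t=z^2$, the monodromy of $\mathcal H$ is unipotent, and trivial on $\gr^W$. By admissibility, the splitting by the $F^w\cap W_{2w}$ extends to the canonical extension. So $\omega(t)=\sum\lambda_\gamma e_\gamma(t)$ is a holomorphic section of that extension.

The specialisation map from the stalk $\mot(\Gamma)$ to the limit of $\mathcal H$ is a morphism of mixed Hodge structures, with monodromy invariant image. It is compatible with the filtration used in \eqref{eq:ss}. On $\gr^W$ it is therefore the inclusion of \eqref{eq:kernel} in the sum over all even $\gamma$. By functoriality of the splitting, it sends $\omega_\lambda$ to $\omega(0)$. In a flat frame, $\omega(t)$ thus differs from the flat section defined by $\omega_\lambda$ by $O(z|\log z|^M)$. Applying $\sigma$ gives the result.
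\end{proof}

\subsection{The coaction formula}
Let $\gamma\in\mathcal C$. By Theorem \ref{thm:general}, the lowest weight piece of $\mot(\Gamma,\gamma)$ is $\chi_\gamma(-|\gamma|/2)$. The splitting gives a linear form $\varphi_\gamma$ on $\mot(\Gamma,\gamma)_{\dR}$, the coefficient of $e_\gamma$. Since cutting induces the projection, we can fix its sign so that $\varphi_\gamma(c_\gamma\omega_\lambda)=\lambda_\gamma$. We define
\[
I^{\fdr}(\Gamma,\gamma,\omega)=[\mot(\Gamma,\gamma),\varphi_\gamma,c_\gamma\omega]^{\fdr}.
\]

\begin{proof}[Proof of Theorem \ref{thm:C}]
The first assertion follows from Theorem \ref{thm:A}(1) and the bijection $\lambda\mapsto\omega_\lambda$.

Let $(v_i)$ be a basis of $\mot(\Gamma)_{\dR}$, and consider the tensor
\[
\sum_iv_i\otimes[\mot(\Gamma),v_i^\vee,\omega]^{\fdr}.
\]
It corresponds to a balanced family of de Rham periods, whose component at $\gamma$ is $[\mot(\Gamma),\varphi_\gamma\circ c_\gamma,\omega]^{\fdr}$. Since $c_\gamma$ is a morphism of motives, this equals $I^{\fdr}(\Gamma,\gamma,\omega)$. Now apply $[\mot(\Gamma),\sigma,\cdot\,]^{\fm}$ to the first factor. By \eqref{eq:rho} we get the left-hand side of \eqref{eq:coaction}, and by Definition \ref{def:balanced} the right-hand side.
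\end{proof}

The proof applies to any Betti class in place of $\sigma$, and to any complex $Q$ which is generic in its type. It therefore covers the analytic continuations of the integrals within the generic locus of $B_Q$.

\begin{remark}
A version of \eqref{eq:coaction} holds at every point of the Euclidean region. In the notation of \S\ref{ss:wild}, let $\Psi$ be the exact functor of unipotent nearby cycles at $Q$ along $L$ \cite{IM}. The motive $\Psi\cV$ surjects onto $\Co(\cV)$, hence onto $\mot(\Gamma)$. Its weight-graded pieces are obtained by applying $\Psi$ to \eqref{eq:kernel}. Lift $\omega$ and pull back $\sigma$ to $\Psi\cV$, and repeat the last proof. The balanced combinations on the left are still convergent integrals at $Q$. The right entries become de Rham periods of the limits of the cut motives, and may depend on $L$ and on the lift.
\end{remark}

\begin{thebibliography}{99}
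\bibitem{ABDG} S. Abreu, R. Britto, C. Duhr, E. Gardi, \emph{Diagrammatic Hopf algebra of cut Feynman integrals: the one-loop case}, JHEP 12 (2017), 090.
\bibitem{Bat} V. Batyrev, \emph{Variations of the mixed Hodge structure of affine hypersurfaces in algebraic tori}, Duke Math. J. 69 (1993).
\bibitem{BK} S. Bloch, D. Kreimer, \emph{Feynman amplitudes and Landau singularities for one-loop graphs}, Commun. Number Theory Phys. 4 (2010).
\bibitem{BCT} J. Bourjaily, S. Caron-Huot, J. Trnka, \emph{Dual-conformal regularization of infrared loop divergences and the chiral box expansion}, JHEP 01 (2015), 001.
\bibitem{BHT} A. Brandhuber, P. Heslop, G. Travaglini, \emph{One-loop amplitudes in $\mathcal N=4$ super Yang--Mills and anomalous dual conformal symmetry}, JHEP 08 (2009), 095.
\bibitem{Br} F. Brown, \emph{Feynman amplitudes, coaction principle, and cosmic Galois group}, Commun. Number Theory Phys. 11 (2017).
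\bibitem{BrNotes} F. Brown, \emph{Notes on motivic periods}, Commun. Number Theory Phys. 11 (2017).
\bibitem{CDD} E. Claasen, M. Doroudiani, C. Duhr, A. Kleinschmidt, F. Lippert, O. Schlotterer, Y. Sohnle, \emph{Feynman integrals, coactions and Lie-algebra representations}, arXiv:2611.26679.
\bibitem{CKN} L. de la Cruz, D. Kosower, P. Novichkov, \emph{Finite integrals from Feynman polytopes}, arXiv:2410.18014.
\bibitem{DK} V. Danilov, A. Khovanskii, \emph{Newton polyhedra and an algorithm for computing Hodge--Deligne numbers}, Math. USSR-Izv. 29 (1987).
\bibitem{Dup} C. Dupont, \emph{The Orlik--Solomon model for hypersurface arrangements}, Ann. Inst. Fourier 65 (2015).
\bibitem{Gon} A. Goncharov, \emph{Volumes of hyperbolic manifolds and mixed Tate motives}, J. Amer. Math. Soc. 12 (1999).
\bibitem{HM} A. Huber, S. M\"uller-Stach, \emph{Periods and Nori motives}, Springer, 2017.
\bibitem{IM} F. Ivorra, S. Morel, \emph{The four operations on perverse motives}, J. Eur. Math. Soc. 26 (2024).
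\bibitem{Mou} U. Mounoud, \emph{Motivic Galois theory for one-loop Feynman integrals in momentum space}, arXiv:2605.20106.
\bibitem{NP} L. Nilsson, M. Passare, \emph{Mellin transforms of multivariate rational functions}, J. Geom. Anal. 23 (2013).
\bibitem{OT} P. Orlik, H. Terao, \emph{Arrangements of hyperplanes}, Springer, 1992.
\bibitem{Sai} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990).
\bibitem{Sym} K. Symanzik, \emph{On calculations in conformal invariant field theories}, Lett. Nuovo Cimento 3 (1972).
\bibitem{Tap} M. Tapu\v skovi\'c, \emph{Motivic Galois coaction and one-loop Feynman graphs}, Commun. Number Theory Phys. 15 (2021).
\bibitem{Ter} L. Terenzi, \emph{Tensor structure on perverse Nori motives}, arXiv:2401.13547.
\bibitem{Tub} S. Tubach, \emph{On the Nori and Hodge realisations of Voevodsky motives}, Compos. Math. 161 (2025).
\end{thebibliography}
\end{document}
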